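\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\EE{\mathscr E}\def\D{\mathscr D}\def\C{\mathscr C}
\def\LL{\Lambda}\def\GG{\Gamma}\def\lam{\lambda}\def\vv{\varepsilon}\def\nn{\nabla}
\def\<{\langle}\def\>{\rangle}\def\ff{\frac}
\def\d{\,{\rm d}}\def\e{{\rm e}}\def\bD{\mathbf D}
\def\pac{{\mathscr P^{\rm ac}}}\def\Det{\tilde D^E}
\def\Var{{\rm Var}}\def\Ent{{\rm Ent}}

\title{{\bf Functional Inequalities and Heat Kernel Estimates on the Space of Absolutely Continuous Probability Measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
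Let $\pac$ be the space of probability measures having a density with respect to a $\sigma$-finite Radon measure $\lam$ on a Polish space. Ren, Wang and Wittmann built an Ornstein--Uhlenbeck type process on $\pac$ from a Gaussian measure on $L^2(\lam)$, and left open which functional inequalities it satisfies. We solve this problem, with any non-degenerate symmetric log-concave measure in place of the Gaussian one. The Poincar\'e inequality always holds with the constant $4/3$, which is optimal, see Theorem \ref{TP}. The log-Sobolev inequality holds when the tail sums of the covariance eigenvalues decay at most exponentially, and this condition is sharp, see Theorems \ref{TL} and \ref{TS}. For Gaussian measures with polynomially decaying eigenvalues, the heat kernel is bounded, the logarithm of its supremum is of order $1/t$, and the $j$-th eigenvalue of the generator is of order $\log^2j$, see Theorem \ref{TH}. These estimates extend to stochastic entropy flows, which are therefore uniformly exponentially ergodic, see Example \ref{EX}.
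\end{abstract}

\tableofcontents

\section{Introduction}

To use a measure-valued diffusion as a noise for SDEs, one needs to control its smoothing and its convergence to equilibrium. For symmetric diffusions this information is carried by functional inequalities. The classical diffusion whose square field is given by the extrinsic derivative is the Fleming--Viot process \cite{ORS}. It lives on atomic measures and has a spectral gap, but Stannat \cite{St} showed that the log-Sobolev inequality fails when there are infinitely many types. That inequality does hold for related models which record only the ranked masses of the atoms \cite{FSWX}. For the intrinsic derivative, the Ornstein--Uhlenbeck (O-U) type processes on Wasserstein space inherit it from a Gaussian measure \cite{RW22}, and restricted versions of them drive the gradient flows of \cite{RRWW}.

Ren, Wang and Wittmann \cite{RWW} used the extrinsic derivative to construct O-U type processes on absolutely continuous measures, and solved entropy flows driven by them. Their process on finite measures inherits the Gaussian log-Sobolev inequality. For their process on probability measures, functional inequalities are left open in \cite[Example 3.6(3)]{RWW}. The present paper answers this question.

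\

Let $\lam$ be a $\sigma$-finite Radon measure on a Polish space $M$, and assume that $H:=L^2(M,\lam)$, with norm $\|\cdot\|$, is infinite dimensional. Let $\mathscr P$ be the set of probability measures on $M$, and let $\pac$ consist of those $\mu\in\mathscr P$ which have a density $h_\mu$ with respect to $\lam$. We write $\mu(g)=\int g\d\mu$. The convexity extrinsic derivative of $u:\mathscr P\to\R$ is
$$\Det u(\mu)(x):=\lim_{\vv\downarrow0}\ff{u((1-\vv)\mu+\vv\delta_x)-u(\mu)}\vv,$$
and $C_b^{E,1}(\mathscr P)$ is the class of $u$ such that $u$ and $\Det u$ are bounded and continuous. Given a probability measure $\LL_0$ on $H_0:=H\setminus\{0\}$, put
$$\Psi(f):=\ff{f^2\lam}{\|f\|^2},\qquad \LL:=\LL_0\circ\Psi^{-1},$$
\begin{equation}\label{E}
\GG(u)(\mu):=\|\Det u(\mu)\|_{L^2(\mu)}^2,\qquad \EE(u):=\int_{\pac}\GG(u)\d\LL,\qquad u\in C_b^{E,1}(\mathscr P).
\end{equation}
When $\LL_0$ is a centered Gaussian measure, the closure of $\EE$ generates the O-U type process of \cite{RWW}.

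Let $1/q_1\ge1/q_2\ge\cdots>0$ be the eigenvalues of the covariance operator of $\LL_0$, with eigenbasis $\{e_k\}$, and let
$$\tau_n:=\sum_{k>n}\ff1{q_k},\qquad n\ge0.$$
Applied to $u\circ\Psi$, the Gaussian inequalities produce $\GG(u)$ with the unbounded weight $\|f\|^{-2}$. This weight cannot be averaged out along rays, because by the law of large numbers the direction $\theta=f/\|f\|$ determines it: $\|f\|^{-2}=\lim_n\ff1n\sum_{k\le n}q_k\<\theta,e_k\>^2$ almost surely. Nevertheless, we prove the following for every non-degenerate symmetric log-concave $\LL_0$.

\begin{itemize}
\item The Poincar\'e inequality $\Var_\LL(u)\le\ff43\EE(u)$ holds, and $\ff43$ cannot be lowered, even within the Gaussian class. The spectrum is discrete.
\item With a universal constant $c$,
$$\Ent_\LL(u^2):=\LL\Big(u^2\log\ff{u^2}{\LL(u^2)}\Big)\le c\Big(1+\sup_{n\ge1}\ff1n\log\ff{\tau_0}{\tau_n}\Big)\EE(u).$$
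If the supremum is infinite, the log-Sobolev inequality fails for some Gaussian measure with the same eigenvalues.
\item If $\sum_nn^{-2}\log(\tau_0/\tau_n)<\infty$, the heat kernel $p_t$ with respect to $\LL$ is bounded for every $t>0$. For Gaussian measures with $q_n\asymp n^a$, the eigenvalues $\sigma_j$ of minus the generator and the kernel satisfy
$$\sigma_j\asymp\log^2(j+1),\qquad \log\|p_t\|_\infty\asymp t^{-1},\quad t\in(0,1],$$
whatever $a>1$ and $M$ are.
\end{itemize}
Thus the process on $\pac$ can be ultrabounded, like Brownian motion on a compact manifold, although the O-U process on $H$ never is.

The first result rests on the observation that the radial projection of a symmetric log-concave measure on $\R^n$ satisfies the curvature-dimension condition $CD(-2,-1)$, for every $n$. We combine this with Klartag's needle decomposition \cite{Kl} and the substitution of Payne and Weinberger \cite{PW}. Negative dimensions were used by Milman \cite{Mi} for harmonic measures on spheres, and sharp spectral gaps under such conditions were studied by Calderon \cite{Ca}. For harmonic measures, Barthe, Ma and Zhang \cite{BMZ} had found bounded Poincar\'e constants but unbounded log-Sobolev constants. Their results on the circle correspond to Gaussian measures on $\R^2$.

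The other results come from an isoperimetric inequality for the metric $\|{\rm d}f\|/\|f\|$ on $H_0$. On each spherical shell we use the estimate for log-concave measures on balls which goes back to Bobkov \cite{Bo}. The gain on a shell is the doubling exponent of $\LL_0$ at the origin, and we bound it from below in terms of the covariance alone. Outside the Gaussian case this uses the solution of the slicing problem by Klartag and Lehec \cite{KL}. The link between slicing and small ball probabilities is known from \cite{DP}.

\

Section 2 introduces the Dirichlet forms and proves the Poincar\'e inequality. Section 3 treats the log-Sobolev inequality and ultraboundedness. Section 4 gives heat kernel and eigenvalue estimates for the flows
$${\rm d}\mu_t=-\Det\beta(\mu_t)\d t+{\rm d}R_t$$
of \cite{RWW}, where $R_t$ is the O-U type process and $\beta$ may be a relative entropy.

\section{A universal Poincar\'e inequality}

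We first construct the Dirichlet forms for log-concave reference measures, and then determine the best Poincar\'e constant in this class.

\subsection{Dirichlet forms induced by log-concave measures}

The following assumption is in force throughout.

\begin{enumerate}
\item[{\bf (H)}] $\LL_0$ is a Borel probability measure on $H$ which is invariant under $f\mapsto-f$, is not carried by a proper closed subspace, and is log-concave:
$$\LL_0((1-t)A+tB)\ge\LL_0(A)^{1-t}\LL_0(B)^t,\qquad t\in(0,1),\ A,B\text{ open}.$$
\end{enumerate}

By Borell \cite{Bor}, $\|f\|$ has an exponential moment, and the non-degenerate finite dimensional linear images of $\LL_0$ have log-concave, hence bounded, densities. So $\tau_0<\infty$, and $B_r:=\{\|f\|<r\}$ satisfies
\begin{equation}\label{SB}
\LL_0(B_r)=O(r^n)\quad\text{as }r\downarrow0,\quad\text{for every }n.
\end{equation}
Let $\pi_n$ be the orthogonal projection onto $E_n:={\rm span}\{e_1,\dots,e_n\}$.

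Let $\C$ be the class of bounded $F\in C^1(H_0)$ for which
$$\bD F(f):=\tfrac12\|f\|\nn F(f)$$
is bounded, and put $\EE^0(F):=\LL_0(\|\bD F\|^2)$. Up to the factor $\ff14$, this is the form $\EE^{0,id}_{\mathscr P}$ of \cite[Example 3.6(3)]{RWW}. The chain rule \cite[Lemma 3.3]{RWW} gives
\begin{equation}\label{CH}
u\circ\Psi\in\C,\qquad\|\bD(u\circ\Psi)\|^2=\GG(u)\circ\Psi,\qquad u\in C_b^{E,1}(\mathscr P).
\end{equation}

By \cite[Theorem 1.2]{ASZ}, the gradient on $C_b^1(H)$ is closable in $L^2$ of any log-concave measure which is not carried by a proper closed affine subspace. Applying this to $\chi(\|\cdot\|)F$ with $\chi\in C_c^1((0,\infty))$, we see that $(\bD,\C)$ is closable in $L^2(\LL_0)$. Hence $\EE^0$ and $\EE$ are closable. We keep the symbols $\bD,\Det,\GG,\EE^0,\EE$ for the closures, and a subscript $1$ on a form means that the squared $L^2$-norm is added. By \eqref{CH},
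\begin{equation}\label{ISO}
u\mapsto u\circ\Psi\ \text{ is an isometry from }(\D(\EE),\EE_1)\text{ into }(\D(\EE^0),\EE^0_1).
\end{equation}
By \cite[Theorem 3.2]{RWW}, $\EE$ is a local quasi-regular Dirichlet form, so it generates a diffusion on $\pac$. Dilating $\LL_0$ changes neither $\LL$ nor the inequalities satisfied by $\EE^0$, so we may assume $\tau_0=1$ when convenient.

The next lemma supplies test functions. For the Fleming--Viot process such a result is due to Schied \cite{Sc}.

\begin{lem}\label{LR}
Let $\LL$ be any probability measure on $\pac$ for which \eqref{E} is closable.
\begin{enumerate}
\item[$(1)$] For Borel $A\subset M$, the function $\mu\mapsto\mu(A)$ is in $\D(\EE)$, with derivative $1_A-\mu(A)$.
\item[$(2)$] If $|u(\mu)-u(\nu)|\le\|\sqrt{h_\mu}-\sqrt{h_\nu}\|$ on $\pac$, then $u\in\D(\EE)$ and $\GG(u)\le\ff14$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), approximate $1_A$ by $C_b(M)$-functions in $L^2$ of the measure $\int\mu\,\LL({\rm d}\mu)$.

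For (2), we use a consequence of the Banach--Saks theorem: if $u_n\to u$ and $\GG(u_n)\le g_n\to g$ boundedly and pointwise, then $u\in\D(\EE)$ and $\GG(u)\le g$. Fix $\nu\in\pac$ and a finite Borel partition $\{A_j\}$ of $M$. By (1), the function $\sum_j\sqrt{\nu(A_j)(\mu(A_j)+\vv)}$ has square field at most
$$\ff14\Big[1-\Big(\sum_j\ff{\sqrt{\nu(A_j)}\,\mu(A_j)}{\sqrt{\mu(A_j)+\vv}}\Big)^2\Big].$$
Let $\vv\downarrow0$, and then refine the partition along a generating sequence. By martingale convergence, $a(\mu):=\lam(\sqrt{h_\mu h_\nu})$ is in $\D(\EE)$ with $\GG(a)\le\ff14(1-a^2)$. So $\arccos((1-\vv)a)$, and then $d(\cdot,\nu):=\arccos a$, have square field at most $\ff14$. Since $\|\sqrt{h_\mu}-\sqrt{h_\nu}\|\le d(\mu,\nu)$, we have $u=\inf_i\{u(\nu_i)+d(\cdot,\nu_i)\}$ for a dense sequence $\{\nu_i\}$. Finite minima preserve the bound on $\GG$, so (2) follows.
\end{proof}

\subsection{The optimal constant}

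\begin{thm}\label{TP}
Under {\bf (H)},
\begin{equation}\label{PI}
\Var_\LL(u)\le\ff43\,\EE(u),\qquad u\in\D(\EE).
\end{equation}
For every $(M,\lam)$, no smaller constant is valid for all non-degenerate centered Gaussian measures $\LL_0$.
\end{thm}

We deduce this from the following finite dimensional inequality.

\begin{lem}\label{LP}
Let $n\ge3$, let $W$ be a norm on $\R^n$ which is smooth away from $0$, and let $\nu$ be the probability measure on $\mathbb S^{n-1}$ with density proportional to $W^{-n}$. Then
$$\Var_\nu(F)\le\tfrac13\,\nu(|\nn F|^2)\quad\text{for all even }F\in C^1(\mathbb S^{n-1}).$$
\end{lem}

\begin{proof}
(a) We work on the projective space $\mathbb S^{n-1}/\{\pm1\}$. It has dimension $l=n-1$, Ricci curvature $n-2$ and diameter $\pi/2$. Since $W$ is convex and $1$-homogeneous, $W''+W\ge0$ along unit speed geodesics. Hence $V:=n\log W$ satisfies, in every unit direction,
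\begin{equation}\label{CD}
{\rm Ric}+V''+\ff{(V')^2}{l+1}=n-2+n\ff{W''}W\ge-2.
\end{equation}
This is the condition $CD(-2,-1)$.

Assume $\nu(F)=0$. Under \eqref{CD}, Klartag's theorem \cite[Theorem 1.2]{Kl} represents $\nu$ as a mixture of measures $\nu_I$ with $\nu_I(F)=0$, of two kinds. Either $\nu_I$ is carried by a point, or it is the image under a unit speed minimizing geodesic of a measure $\e^{-v(t)}{\rm d}t$ on an open interval $I$, where $v$ is smooth and $v''+\ff12(v')^2\ge-2$. In the first case $\nu_I(F^2)=0$. In the second case $|I|\le\pi/2$, and $w:=\e^{v/2}$ satisfies $w''+w\ge0$. So it suffices to show that $w^{-2}{\rm d}t$ has spectral gap at least $3$ on each compact interval $J\subset I$.

(b) Let $\sigma>0$ be the first non-zero Neumann eigenvalue on $J$, with eigenfunction $g$, so that $(w^{-2}g')'=-\sigma w^{-2}g$. Then $z:=g'/w$ vanishes at the ends of $J$, is not identically zero, and satisfies $wz'-w'z=-\sigma g$. Differentiating gives $-z''+(w''/w)z=\sigma z$. Therefore
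$$\sigma\int_Jz^2=\int_J\Big((z')^2+\ff{w''}wz^2\Big)\ge\Big(\ff{\pi^2}{|J|^2}-1\Big)\int_Jz^2\ge3\int_Jz^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{TP}]
(a) Let $u\in C_b^{E,1}(\mathscr P)$. Then $F:=u\circ\Psi\in\C$ is even and $0$-homogeneous. Let $\LL_n$ be the convolution of $\LL_0\circ\pi_n^{-1}$ with the Gaussian measure $N(0,n^{-2}I)$ on $E_n$. Its density $\zeta_n$ is positive, smooth, even and log-concave, and all its derivatives decay exponentially. By Ball's theorem \cite{Ba},
$$W(x):=\Big(\int_0^\infty r^{n-1}\zeta_n(rx)\d r\Big)^{-1/n}$$
is a norm on $E_n$. Under $\LL_n$, the direction $x/\|x\|$ has density $W^{-n}$. So Lemma \ref{LP} gives
$$\Var_{\LL_n}(F)\le\tfrac13\LL_n\big(\|x\|^2\|\nn F\|^2\big)=\tfrac43\LL_n(\|\bD F\|^2).$$
Now $\LL_n\to\LL_0$ weakly, and $F$ and $\|\bD F\|$ are bounded and continuous on $H_0$. Letting $n\to\infty$ and using \eqref{CH}, we obtain \eqref{PI}.

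(b) Choose $A\subset M$ with $\lam(A)>0$ and $\lam(A^c)>0$, and an orthonormal basis with $e_1=0$ on $A$ and $e_2=0$ on $A^c$. Let $\LL_0$ be Gaussian, with variances $1$ and $\vv^2$ along $e_1$ and $e_2$, and $\delta2^{-k}$ along $e_k$ for $k\ge3$. For $u(\mu):=\mu(A)^{3/2}$, Lemma \ref{LR} gives $\GG(u)=\ff94\mu(A)^2(1-\mu(A))$. As $\delta\downarrow0$, the law of $\mu(A)$ tends to that of $\sin^2t$, where $t\in(0,\pi)$ has density
$$\ff{\vv}{\pi(\sin^2t+\vv^2\cos^2t)}.$$
For this limit law, as $\vv\downarrow0$,
$$\Var(u)\sim\ff\vv\pi\int_0^\pi\sin^4t\d t=\ff{3\vv}8,\qquad
\EE(u)\sim\ff{9\vv}{4\pi}\int_0^\pi\sin^2t\cos^2t\d t=\ff{9\vv}{32}.$$
The ratio tends to $\ff43$.
\end{proof}

\section{Log-Sobolev inequality and ultraboundedness}

In this part, we estimate the isoperimetric ratio of small sets by the covariance of $\LL_0$, and derive the stronger inequalities from that estimate. The letters $c,c_1,c_2,\dots$ denote universal positive constants, and $c$ may change from line to line.

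\subsection{An isoperimetric inequality}

For $s,U\ge0$, define
$$\psi(s):=\ff12\sum_{k\ge1}\log\Big(1+\ff s{q_k}\Big),\qquad N(s):=2s\psi'(s)=\sum_{k\ge1}\ff s{s+q_k},\qquad\kappa(U):=N(\psi^{-1}(U)).$$
These three functions increase continuously from $0$ to $\infty$, while $\varrho(s):=\sqrt{N(s)/s}$ decreases continuously to $0$. In particular,
\begin{equation}\label{EL}
\psi(s)-\psi(s/\e)\le\tfrac12N(s)\le\psi(\e s)-\psi(s),\qquad N(s/\e)\ge N(s)/\e.
\end{equation}

\begin{thm}\label{TI}
There is a universal constant $c$ such that under {\bf (H)} the following hold for every $U>0$.
\begin{enumerate}
\item[$(1)$] If $0\le g\in\C$ and $\LL_0(g>0)\le\e^{-U}$, then $\kappa(U)\LL_0(g)\le c\,\LL_0(\|\bD g\|+g)$.
\item[$(2)$] If $F\in\D(\EE^0)$ and $\LL_0(F\ne0)\le\e^{-U}$, then $(1+\kappa(U)^2)\LL_0(F^2)\le c\,\EE_1^0(F)$.
\end{enumerate}
\end{thm}

The main step is the following estimate for the small ball function $\Phi(r):=-\log\LL_0(B_r)$.

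\begin{lem}\label{LD}
There are universal constants $c_2,c_3,R\ge1$ such that for all $s,r,U>0$,
\begin{gather}
\Phi(c_2\varrho(s))\le\psi(s)+\tfrac12N(s)+1,\label{D1}\\
\max\{U,\Phi(r)\}-\Phi(Rr)\ge\tfrac16\kappa(U)-c_3.\label{D2}
\end{gather}
\end{lem}

\begin{proof}
Let $X$ have law $\LL_0$, let $X_k:=\<X,e_k\>$, and put $\psi_0(s):=-\log\E\e^{-s\|X\|^2/2}$.

(a) We first show that
\begin{equation}\label{UP}
\psi_0(s)\le\psi(s)+\tfrac12N(s).
\end{equation}
By Pr\'ekopa's theorem, $y\mapsto\E\e^{-s\|\pi_nX-y\|^2/2}$ is log-concave on $E_n$. It is even, hence maximal at $0$. Average it over the centered Gaussian measure having the same covariance as $\pi_nX$. This gives
$$\E\e^{-s\|\pi_nX\|^2/2}\ge\prod_{k\le n}\Big(1+\ff s{q_k}\Big)^{-1/2}\,\E\exp\Big(-\sum_{k\le n}\ff{sq_kX_k^2}{2(s+q_k)}\Big).$$
By Jensen's inequality, the right side is at least $\e^{-\psi(s)-N(s)/2}$. Let $n\to\infty$.

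(b) Next we show that for a universal $c_1$,
\begin{equation}\label{LO}
\psi_0(s/\delta^2)\ge\psi(s)-c_1N(s)+\tfrac12(N(s)-1)\log\tfrac1\delta,\qquad\delta\in(0,1].
\end{equation}
Put $a_k:=s/q_k$, so that $N(s)\le\sum_k(a_k\wedge1)\le2N(s)$. We form disjoint finite sets of indices $I_1,\dots,I_m$. Each $k$ with $a_k\ge1$ is a set by itself. The other indices are grouped consecutively into sets on which the sum of the $a_k$ lies in $[1,2)$, until the remaining sum is at most $1$. With $b_j:=\sum_{k\in I_j}a_k\ge1$, we have
\begin{equation}\label{GR}
\tfrac12(N(s)-1)\le m\le2N(s),\qquad\psi(s)\le\tfrac12\sum_{j\le m}\log b_j+N(s),
\end{equation}
where the second inequality uses $\log(1+a)\le\log^+a+a\wedge1$.

Let $\vv_k$ be independent uniform signs, independent of $X$, and put $Y_j:=\sum_{k\in I_j}\vv_kX_k$. Then $\E(|Y|^2\,|\,X)\le\|X\|^2$, so Jensen's inequality gives $\e^{-\psi_0(t)}\le\E\e^{-t|Y|^2/2}$. Given the signs, $Y$ is a symmetric log-concave vector in $\R^m$ with covariance ${\rm diag}(b_j/s)$.

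The slicing theorem \cite{KL}, in its equivalent form for densities \cite{Ba}, provides a universal $L\ge1$ such that every even log-concave probability density on $\R^m$ with covariance $\Sigma$ is bounded by $L^m(\det\Sigma)^{-1/2}$. (For Gaussian densities this is obvious.) With $t=s/\delta^2$ we obtain
$$\e^{-\psi_0(s/\delta^2)}\le\big(\sqrt{2\pi}L\delta\big)^m\prod_{j\le m}b_j^{-1/2}.$$
By \eqref{GR}, this implies \eqref{LO} with $c_1:=1+2\log(\sqrt{2\pi}L)$.

(c) The function $\psi_0$ is concave. Under the probability measure $\e^{\psi_0(s)-s\|f\|^2/2}\LL_0({\rm d}f)$, the mean of $\|f\|^2$ is therefore
$$2\psi_0'(s)\le\ff4s\big(\psi_0(s)-\psi_0(s/2)\big)\le4(1+c_1)\varrho(s)^2,$$
by \eqref{EL}, \eqref{UP}, and \eqref{LO} with $\delta=1$. For $c_2^2:=8(1+c_1)$, this measure gives mass at least $\ff12$ to $B_{c_2\varrho(s)}$. So $\LL_0(B_{c_2\varrho(s)})\ge\ff12\e^{-\psi_0(s)}$, and \eqref{D1} follows from \eqref{UP}.

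(d) Let $\delta:=\e^{-2(c_1+2)}$, $R:=\e c_2/\delta$ and $s_0:=\psi^{-1}(U)$. Suppose first that $r\ge\delta\varrho(s_0)$. Then $Rr\ge c_2\varrho(s_0/\e^2)$, and \eqref{D1} and \eqref{EL} give
$$\Phi(Rr)\le\psi(s_0/\e)+1\le U-\tfrac12N(s_0/\e)+1\le U-\tfrac16\kappa(U)+1.$$
Otherwise $r=\delta\varrho(s)$ for some $s>s_0$. Chebyshev's inequality gives $\Phi(r)\ge\psi_0(s/\delta^2)-\ff12N(s)$. Combining this with \eqref{LO} and \eqref{D1}, we get
$$\Phi(r)-\Phi(Rr)\ge N(s)-c_1-3\ge\kappa(U)-c_1-3.$$
So \eqref{D2} holds in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TI}]
(1) Let $A\subset B_r$ be open with $\LL_0(A)\le\e^{-U}$. Since $(1-\vv)A+\vv B_{Rr}\subset A+B_{\vv(R+1)r}$, log-concavity gives
$$\LL_0(A+B_{\vv(R+1)r})\ge\LL_0(A)^{1-\vv}\LL_0(B_{Rr})^\vv.$$
We have $-\log\LL_0(A)\ge\max\{U,\Phi(r)\}$. Letting $\vv\downarrow0$ and using \eqref{D2}, we obtain
\begin{equation}\label{PER}
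(R+1)r\,\liminf_{h\downarrow0}\ff{\LL_0(A+B_h)-\LL_0(A)}h\ge\big(\tfrac16\kappa(U)-c_3\big)\LL_0(A).
\end{equation}

Fix $0\le\chi\in C_c^1((-1,1))$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)=1$, and put
$$g_j(f):=\chi(\log\|f\|-j)\,g(f),\qquad r_j:=\e^{j+1}.$$
Then $g_j\in C_b^1(H)$ is supported in $\{\e^{-2}r_j<\|f\|<r_j\}$. Apply \eqref{PER} to $A_t:=\{g_j>t\}$ and integrate over $t>0$. The set $A_t+B_h$ is the level set at height $t$ of $f\mapsto\sup_{f+B_h}g_j$, so Fatou's lemma and dominated convergence yield
\begin{align*}
\big(\tfrac16\kappa(U)-c_3\big)\LL_0(g_j)&\le(R+1)r_j\,\LL_0(\|\nn g_j\|)\\
&\le(R+1)\e^2\int\Big(2\chi(\log\|f\|-j)\|\bD g\|+|\chi'(\log\|f\|-j)|\,g\Big)\d\LL_0.
\end{align*}
Summing over $j$ proves (1).

(2) For $F\in\C$, apply (1) to $F^2$ and use the Cauchy--Schwarz inequality. In general, take $F_n\in\C$ converging to $F$ in $\EE_1^0$-norm. Take $\eta\in C^1(\R)$ with $0\le\eta'\le1$, $\eta=0$ on $[-\vv,\vv]$ and $|\eta(t)-t|\le2\vv$. For $U'<U$ and large $n$, we have $\LL_0(\eta(F_n)\ne0)\le\e^{-U'}$ and $\EE_1^0(\eta(F_n))\le\EE_1^0(F_n)$. Let $n\to\infty$, $\vv\downarrow0$ and $U'\uparrow U$.
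\end{proof}

\subsection{Criteria in terms of the covariance}

Let
$$\gamma_n:=\log\ff{\tau_0}{\tau_n},\qquad K:=\sup_{n\ge1}\ff{\gamma_n}n.$$

\begin{thm}\label{TL}
Assume {\bf (H)}.
\begin{enumerate}
\item[$(1)$] The generators of $\EE^0$ and $\EE$ have purely discrete spectrum, and $0$ is a simple eigenvalue.
\item[$(2)$] $\EE^0$ satisfies a log-Sobolev inequality if and only if $K<\infty$. In this case, with a universal constant $c$,
\begin{equation}\label{LS}
\Ent_\LL(u^2)\le c(1+K)\EE(u),\qquad u\in\D(\EE).
\end{equation}
\item[$(3)$] If $\sum_{n\ge1}\gamma_n/n^2<\infty$, the semigroups of $\EE^0$ and $\EE$ are bounded from $L^1$ to $L^\infty$ for every $t>0$. Moreover, the heat kernel $p_t$ of $\EE$ satisfies $\|p_t-1\|_\infty\le C\e^{-3t/4}$ for some $C<\infty$ and all $t\ge1$.
\end{enumerate}
\end{thm}

The passage from Theorem \ref{TI} to these inequalities uses the standard truncation and Nash arguments, see \cite{BCLS,Co}. We record them with their short proofs.

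\begin{lem}\label{LF}
Let $\mathscr Q$ be a conservative symmetric Dirichlet form on a probability space with measure $m$ and semigroup $P_t$. Let $\Theta$ be positive and increasing, and assume that $\Theta(U)m(u^2)\le\mathscr Q_1(u)$ whenever $U>0$ and $m(u\ne0)\le\e^{-U}$.
\begin{enumerate}
\item[$(1)$] If $m(u^2)\le1$, then $\int_{\{|u|>4\}}u^2\,\Theta\big(\log\ff{u^2}{16}\big)\d m\le16\,\mathscr Q_1(u)$.
\item[$(2)$] If $U\le A\,\Theta(U)$ for all $U$ and $\Var_m\le B\mathscr Q$, then $\Ent_m(u^2)\le(16A(1+B)+5B)\mathscr Q(u)$.
\item[$(3)$] If $\Theta(U)\ge4$ and $t\ge4\int_U^\infty\Theta(z)^{-1}\d z$, then $\|P_t\|_{L^1\to L^\infty}\le4\e^U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $j\ge1$, let $u_j:=(|u|-2^j)^+\wedge2^j$. Then $m(u_j\ne0)\le4^{-j}$, so
$$\Theta(j\log4)\,4^j\,m(|u|>2^{j+1})\le\mathscr Q_1(u_j).$$
On $\{2^{j+1}<|u|\le2^{j+2}\}$ the integrand is at most $16\cdot4^j\Theta(j\log4)$. Sum over $j$ and use $\sum_j\mathscr Q_1(u_j)\le\mathscr Q_1(u)$.

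(2) By (1), $\Ent_m(u^2)\le16A\mathscr Q_1(u)+m(u^2)\log16$. Apply this to $u-m(u)$, and use Rothaus' inequality $\Ent_m(u^2)\le\Ent_m((u-m(u))^2)+2\Var_m(u)$, see \cite[Lemma 5.1.4]{BGL}.

(3) Let $u\ge0$, $m(u)=1$ and $y:=m(u^2)>4$. Then $v:=(u-y/4)^+$ satisfies $m(v^2)\ge y/2$ and $m(v\ne0)\le4/y$. So $\mathscr Q_1(u)\ge\ff y2\Theta(\log\ff y4)$. Hence the decreasing function $z(t):=\log\big(\ff14m((P_tu)^2)\big)$ satisfies $z'\le2-\Theta(z)\le-\ff12\Theta(z)$ as long as $z\ge U$. For $t$ as in the statement, this gives $z(t/2)\le U$. Finally, $\|P_t\|_{L^1\to L^\infty}=\|P_{t/2}\|^2_{L^1\to L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TL}]
Assume $\tau_0=1$. By Theorem \ref{TI} and \eqref{ISO}, Lemma \ref{LF} applies to both $\EE^0$ and $\EE$, with $\Theta=(1+\kappa^2)/c$.

(1) By \cite{KLS,Bo}, a log-concave probability measure $\nu$ on $\R^n$ satisfies
$$\nu(|g-\nu(g)|)\le c\sqrt{{\rm tr\,Cov}(\nu)}\ \nu(\|\nn g\|),\qquad g\in C_b^1.$$
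This extends to $H$ by projecting onto $E_n$. Let $\Pi$ be the conditional expectation with respect to a finite partition of $H$ into convex Borel sets, and put $\eta^2:=\int\|f-\Pi f\|^2\d\LL_0$. Applying the inequality on each cell gives $\|g-\Pi g\|_{L^1}\le c\eta\|\nn g\|_{L^2}$.

Take $g=\chi_\vv F$, where $F\in\C$ and $\chi_\vv:H\to[0,1]$ is $C^1$, vanishes on $B_\vv$, equals $1$ outside $B_{2\vv}$, and has $\|\nn\chi_\vv\|\le2/\vv$. We obtain
\begin{equation}\label{CP}
\|F-\Pi F\|_{L^1}\le\ff{c\eta}\vv\Big(\EE^0(F)^{1/2}+\|F1_{B_{2\vv}}\|_{L^2}\Big)+2\|F1_{B_{2\vv}}\|_{L^1},
\end{equation}
and this extends to $\D(\EE^0)$. By martingale convergence, partitions into coordinate boxes make $\eta$ arbitrarily small. As $\Pi$ has finite rank, the unit ball of $\D(\EE^0)$ is precompact in $L^1$. The squares of its elements are uniformly integrable by Lemma \ref{LF}(1), so it is precompact in $L^2$.

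If $F$ is bounded and $\EE^0(F)=0$, use \eqref{CP} with the trivial partition and let $\vv\downarrow0$. By \eqref{SB}, $F$ is constant. The unbounded case follows by truncation. This proves (1) for $\EE^0$, and by \eqref{ISO} for $\EE$.

(2) According to whether $q_{n+1}\le s$ or not, $N(s)$ is at least $\ff12(n+1)$ or at least $\ff12s\tau_n$. Hence
\begin{equation}\label{NL}
N(\e^t)\ge\tfrac12(n+1)\quad\text{for }t\ge t_n:=\gamma_n+\log(n+1),\ n\ge0.
\end{equation}
Suppose $K<\infty$. Then $t_n\le(K+1)n$, so $t\le2(K+1)N(\e^t)$ for $t\ge0$. As $\psi(1)\le\ff12$,
$$\psi(\e^t)\le\tfrac12+\tfrac t2N(\e^t)\le\tfrac12+(K+1)N(\e^t)^2,\qquad t\ge0.$$
Thus $U\le(K+1)(1+\kappa(U)^2)$ for all $U>0$. Lemma \ref{LF}(2) now gives \eqref{LS} by Theorem \ref{TP}, and a log-Sobolev inequality for $\EE^0$ by (1).

Conversely, suppose that $\EE^0$ satisfies a log-Sobolev inequality. The function $\log\|f\|$ is in $\D(\EE^0)$, with square field $\ff14$. Herbst's argument \cite[Section 5.4]{BGL} gives $\log^2r\le C\Phi(r)$ for small $r$. For $s:=n/\tau_n$ we have
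$$N(s)\le2n,\qquad\varrho(s)^2\le2\tau_n,\qquad\psi(s)\le\tfrac n2\log(1+s)+\tfrac n2.$$
So \eqref{D1} yields $\gamma_n^2\le C'n(\gamma_n+\log n)$ for large $n$, whence $K<\infty$.

(3) By \eqref{NL} and summation by parts,
$$\int_{\psi(1)}^\infty\ff{{\rm d}U}{\kappa(U)^2}=\int_0^\infty\ff{{\rm d}t}{2N(\e^t)}\le\sum_{n\ge0}\ff{t_{n+1}-t_n}{n+1}=\sum_{n\ge1}\ff{t_n}{n(n+1)}<\infty.$$
So Lemma \ref{LF}(3) applies for every $t>0$. By Theorem \ref{TP}, $\|p_t-1\|_\infty\le\|P_{1/2}\|_{L^1\to L^2}^2\,\e^{-3(t-1)/4}$ for $t\ge1$.
\end{proof}

We do not know whether the condition in (3) is necessary.

\begin{exa}[{\bf Heat kernel covariance}]
Let $M$ be the $d$-dimensional torus, and let $\LL_0$ have covariance $\e^{\Delta}$. Then $\gamma_n\asymp n^{2/d}$. So $\EE^0$ satisfies the log-Sobolev inequality if and only if $d\ge2$. The process on $\pac$ is hypercontractive for $d\ge2$ and ultrabounded for $d\ge3$.
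\end{exa}

\subsection{Sharpness on $\pac$}

The necessity in Theorem \ref{TL}(2) was detected by the function $\log\|f\|$, which is not homogeneous. The next result shows that the obstruction is also present on $\pac$.

\begin{thm}\label{TS}
There is a universal $c>0$ with the following property. For every $(M,\lam)$ and every sequence $0<q_1\le q_2\le\cdots$ with $\sum_k1/q_k<\infty$, there is a centered Gaussian measure $\LL_0$ with covariance eigenvalues $1/q_k$ for which the best log-Sobolev constant of $\EE$ is at least $K/c-c$. In particular, the log-Sobolev inequality fails if $K=\infty$.
\end{thm}

We need two elementary lemmas. The first is valid for any closable form of type \eqref{E}.

\begin{lem}\label{LT}
Let $D\in\D(\EE)$ with $\GG(D)\le1$, let $a<b$, and let $L\ge1$ be an integer. If $\LL(D\ge b)\ge\e^{-L}\LL(D>a)>0$, there is a non-zero $u\in\D(\EE)$, vanishing on $\{D\le a\}$, such that $\EE(u)\le\e L^2(b-a)^{-2}\LL(u^2)$.
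\end{lem}

\begin{proof}
Divide $[a,b]$ into $L$ equal intervals. One of them, $[a',b']$, satisfies $\LL(D\ge b')\ge\e^{-1}\LL(D>a')$. Take $u:=1\wedge\big((D-a')^+/(b'-a')\big)$.
\end{proof}

\begin{lem}\label{LM}
If a real random variable $\xi$ has mean $0$ and variance $1$, then one of $|\xi+2|$ and $|\xi-2|$ has standard deviation at least $\ff13$.
\end{lem}

\begin{proof}
Let $\vv$ be the larger of the two standard deviations. Half the difference of the two variables is $\bar\xi:=(-2)\vee\xi\wedge2$. Half their sum is $2+w$, where $w:=|\xi-\bar\xi|$. So $\bar\xi$ and $w$ have standard deviation at most $\vv$. Since $\P(w\ne0)\le\ff14$, we have $\E w^2\le\ff43\vv^2$. Therefore $1\le\vv+\sqrt{\E w^2}\le3\vv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TS}]
(a) Fix a unit vector $e_1>0$ in $H$. Choose partitions $\mathscr A_n$ of $M$ into $n$ Borel sets of positive $\lam$-measure, each refining the previous one, which together generate the Borel $\sigma$-field up to null sets. Let
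$$E_n:={\rm span}\{e_11_A:A\in\mathscr A_n\},$$
and let $e_n$ be a unit vector in $E_n\ominus E_{n-1}$. Let $\LL_0$ be the centered Gaussian measure with independent coordinates $\<f,e_k\>$ of variance $1/q_k$.

The space $E_n$ is stable under $g\mapsto|g|$. Moreover, for every $z\perp E_n$ there is $y\in E_n$ with
\begin{equation}\label{Y}
\|y\|=2\|z\|,\qquad{\rm dist}(|y+z|,E_n)\ge\tfrac13\|z\|.
\end{equation}
To see this, apply Lemma \ref{LM} on each cell of $\mathscr A_n$ to a multiple of $z/e_1$, under the normalized restriction of $e_1^2\lam$.

(b) Fix $n_0$, and let $n\le n_0$ attain $K_0:=\max_{k\le n_0}\gamma_k/k$. We may assume $K_0\ge1$. For $k\le n$ and $i:=n-k+1$,
$$\ff i{q_k}\ge\tau_{k-1}-\tau_n\ge(\e^{K_0i}-1)\tau_n\ge i\,\e^{K_0i/2}\tau_n,$$
where we used $\e^x-1\ge x\e^{x/2}$. Hence
\begin{equation}\label{QK}
q_n\tau_n\le1,\qquad\prod_{k\le n}(q_k\tau_n)^{1/2}\le\e^{-K_0n^2/8}.
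\end{equation}

Write $f=g+z$ with $g:=\pi_nf$, so that $g$ and $z$ are independent. Gaussian integration by parts gives
\begin{equation}\label{MO}
\E\|z\|^{j+2}\le(j+1)\tau_n\E\|z\|^j,\qquad j\ge0,
\end{equation}
and so $\E\|z\|^n\le(n\tau_n)^{n/2}$. Let $\omega_n\le(2\pi\e/n)^{n/2}$ be the volume of the unit ball of $\R^n$. By \eqref{QK},
$$v:=\omega_n\,\E\|z\|^n\prod_{k\le n}\Big(\ff{q_k}{2\pi}\Big)^{1/2}\le\e^{n/2-K_0n^2/8}.$$

(c) Let $D(\mu):={\rm dist}(\sqrt{h_\mu},E_n)$. By Lemma \ref{LR}, $D\in\D(\EE)$ and $\GG(D)\le1$. Since $|g|\in E_n$, we have $D(\Psi(f))\le\|z\|/\|g\|$. Bounding the density of $g$ by its maximum gives
\begin{equation}\label{DU}
\LL(D>\tfrac1{36})\le36^nv\le\e^{5n-K_0n^2/8}.
\end{equation}

On the other hand, given $z$, let $y$ be as in \eqref{Y}, and suppose $\|g-y\|\le\ff16\|z\|$. Then ${\rm dist}(|f|,E_n)\ge\ff16\|z\|$ and $\|f\|\le3\|z\|$, so $D(\Psi(f))\ge\ff1{18}$. On this ball, by \eqref{QK}, the density of $g$ is at least $\e^{-3\|z\|^2/\tau_n}$ times its maximum. Jensen's inequality and \eqref{MO} therefore give
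$$\LL(D\ge\tfrac1{18})\ge6^{-n}v\,\ff{\E\big(\|z\|^n\e^{-3\|z\|^2/\tau_n}\big)}{\E\|z\|^n}\ge6^{-n}\e^{-3(n+1)}v\ge\e^{-12n}\LL(D>\tfrac1{36}).$$
By Lemma \ref{LT}, there is $u$ with $\LL(u^2)=1$ and $\EE(u)\le cn^2$ which vanishes on $\{D\le\ff1{36}\}$. By Jensen's inequality and \eqref{DU},
$$\Ent_\LL(u^2)\ge-\log\LL(u\ne0)\ge(K_0/8-5)n^2.$$
Letting $n_0\to\infty$ finishes the proof.
\end{proof}

\section{Heat kernels of stochastic extrinsic derivative flows}

We now treat polynomially growing $q_n$, and add the potentials and radial weights considered in \cite[Section 4]{RWW}. Constants $C$, and those implicit in $\asymp$, may depend on the data.

\subsection{General potentials}

\begin{enumerate}
\item[{\bf (A)}] {\bf (H)} holds with $q_n\asymp n^a$ for some $a>1$. Moreover, $p\ge0$, and $\beta$ is a measurable function on $\pac$ such that $\beta\circ\Psi\in\D(\EE^0)$ and
$$\LL_0\Big(\exp\big[r\big(|\beta\circ\Psi|+\|\bD(\beta\circ\Psi)\|\big)\big]\Big)<\infty\quad\text{for all }r>0.$$
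\end{enumerate}

Let $V:=\beta\circ\Psi-p\log\|f\|+{\rm const}$, normalized so that $\LL_0^V:=\e^{-V}\LL_0$ is a probability measure. Put
$$\LL^\beta:=\LL_0^V\circ\Psi^{-1},\qquad\EE^\beta(u):=\LL^\beta(\GG(u)),\qquad u\in C_b^{E,1}(\mathscr P).$$
For Gaussian $\LL_0$, this is the form which gives the martingale solution of ${\rm d}\mu_t=-\Det\beta(\mu_t)\d t+{\rm d}R_t$ in \cite[Proposition 4.2]{RWW}. The O-U type process itself corresponds to $\beta=0$ and $p=0$.

\begin{thm}\label{TH}
Assume {\bf (A)}. Then $\EE^\beta$ is closable, and its closure is a local quasi-regular Dirichlet form with the following properties.
\begin{enumerate}
\item[$(1)$] The log-Sobolev inequality holds, and moreover
$$\LL^\beta\big(u^2\log^2(\e+u^2)\big)\le C(1+\EE^\beta(u))\quad\text{whenever }\LL^\beta(u^2)=1.$$
\item[$(2)$] The spectrum of minus the generator is discrete, with eigenvalues $0=\sigma_0<\sigma_1\le\cdots$ satisfying $\sigma_j\ge C^{-1}\log^2(j+1)$. The heat kernel $p_t^\beta$ with respect to $\LL^\beta$ exists, and
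$$\|p_t^\beta\|_\infty\le\e^{C/t}\ \text{ for }t\in(0,1],\qquad\|p_t^\beta-1\|_\infty\le C\e^{-\sigma_1t}\ \text{ for }t\ge1.$$
\item[$(3)$] If $\LL_0$ is Gaussian, then for $j\ge1$ and $t\in(0,1]$,
$$\sigma_j\asymp\log^2(j+1),\qquad\log\sum_{j\ge0}\e^{-\sigma_jt}\asymp\log\|p_t^\beta\|_\infty\asymp\ff1t.$$
\end{enumerate}
\end{thm}

\begin{proof}
(a) \emph{The potential is a small perturbation.} Since $q_n\asymp n^a$, we have $\psi(s)\asymp N(s)\asymp s^{1/a}$ for $s\ge1$. So $1+\kappa(U)\asymp1+U$. By \eqref{SB} and {\bf (A)}, $V\in\D(\EE^0)$, and both $|V|$ and $Z:=\|\bD V\|$ have all exponential moments.

Let $v\in\D(\EE^0)$ with $\LL_0(v^2)=1$, and let $\delta>0$. At each point, either $Z<\delta\log(v^2/16)$ or $v^2\le16\e^{Z/\delta}$. So Theorem \ref{TI} and Lemma \ref{LF}(1) give
$$\LL_0(Z^2v^2)\le C\delta^2\EE_1^0(v)+16\LL_0(Z^2\e^{Z/\delta}).$$
Choosing $\delta$ small, we obtain
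\begin{equation}\label{FB}
\LL_0(Z^2v^2)\le\EE^0(v)+C\LL_0(v^2),\qquad v\in\D(\EE^0).
\end{equation}

For $F\in\C$, let $\EE^V(F):=\LL_0^V(\|\bD F\|^2)$ and $SF:=\e^{-V/2}F$. Then $\LL_0((SF)^2)=\LL_0^V(F^2)$, and $SF\in\D(\EE^0)$ with
$$\bD(SF)=\e^{-V/2}\bD F-\tfrac12SF\,\bD V.$$
Thus each of $\EE^0(SF)$ and $\EE^V(F)$ is at most twice the other plus $\ff12\LL_0(Z^2(SF)^2)$. By \eqref{FB},
\begin{equation}\label{EQ}
\EE_1^0(SF)\asymp\EE_1^V(F),\qquad F\in\C.
\end{equation}
So $\EE^V$ is closable and \eqref{EQ} extends to its closure. By Theorem \ref{TL}(1), $\D(\EE^V)$ embeds compactly into $L^2(\LL_0^V)$. As in Subsection 2.1, $\EE^\beta$ is closable, its closure is local and quasi-regular, and $u\mapsto u\circ\Psi$ embeds $\D(\EE^\beta)$ isometrically into $\D(\EE^V)$.

(b) \emph{Irreducibility.} Let $|F|\le1$ and $\EE^V(F)=0$. Take $F_n\in\C$ with $|F_n|\le2$, converging to $F$ in $\EE_1^V$-norm. For $\chi\in C_c^1(\R)$, the function $\chi(V)^2\e^V$ is bounded. So $\chi(V)F_n\to\chi(V)F$ in $L^2(\LL_0)$, and
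$$\limsup_{n\to\infty}\EE^0(\chi(V)F_n)\le4\|\chi'\|_\infty^2\EE^0(V).$$
As $\EE^0$ has a spectral gap, $\Var_{\LL_0}(\chi(V)F)\le C\|\chi'\|_\infty^2$. Letting $\chi\uparrow1$ with $\|\chi'\|_\infty\to0$, we see that $F$ is constant. Hence $\EE^\beta$ has discrete spectrum and $\sigma_1>0$.

(c) \emph{Proof of $(1)$ and $(2)$.} By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\LL_0(A)^2\le\LL_0(\e^V)\,\LL_0^V(A)\quad\text{for Borel }A\subset H.
\end{equation}
Together with \eqref{EQ} and Theorem \ref{TI}(2), this shows that $\EE^\beta$ satisfies the hypothesis of Lemma \ref{LF} with $\Theta(U)=(1+U^2)/C$. That lemma and (b) give (1) and both kernel bounds. Finally,
\begin{equation}\label{TR}
(j+1)\e^{-\sigma_jt}\le\sum_{i\ge0}\e^{-\sigma_it}\le\|p_t^\beta\|_\infty\le\e^{C/t},\qquad t\in(0,1].
\end{equation}
For large $j$, the choice $t=2C/\log(j+1)$ gives the lower bound on $\sigma_j$. For the remaining $j\ge1$ it follows from $\sigma_1>0$.

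(d) \emph{Proof of $(3)$.} Let $g,g'$ be independent standard Gaussian vectors in $E_n$, and put $\Xi:=\big\||g|-|g'|\big\|$. For $\lam$-a.e.\ $x$, the variables $g(x)$ and $g'(x)$ are independent centered normals with variance $\sum_{k\le n}e_k(x)^2$. So
$$\E\,\Xi^2=2(1-2/\pi)n>0.72\,n.$$
As $\Xi$ is a $\sqrt2$-Lipschitz function of $(g,g')$, Gaussian concentration gives a constant $b>0$ such that, for large $n$, with probability at least $1-\e^{-3bn}$,
$$\Xi\ge0.8\sqrt n,\qquad\|g\|,\|g'\|\in[0.9\sqrt n,1.1\sqrt n].$$
Normalizing $J:=\lceil\e^{bn}\rceil$ independent copies and using a union bound, we find unit vectors $x_1,\dots,x_J\in E_n$ with $\big\||x_i|-|x_j|\big\|\ge0.6$ for $i\ne j$.

Put $D_i(\mu):=\big\|\sqrt{h_\mu}-|x_i|\big\|$. The sets $\{D_i<0.3\}$ are disjoint. Let $r:=c_2\varrho(q_n)$. If $f\in10rx_i+B_r$, then $\big\|f/\|f\|-x_i\big\|\le0.2$, so $D_i(\Psi(f))\le0.2$. The squared Cameron--Martin norm of $10rx_i$ is at most $100r^2q_n=100c_2^2N(q_n)$. By the Cameron--Martin formula, the symmetry of $B_r$, and \eqref{D1},
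$$\LL_0(10rx_i+B_r)\ge\e^{-50c_2^2N(q_n)}\LL_0(B_r)\ge\e^{-Cn}.$$
By \eqref{CS}, $\LL^\beta(D_i\le0.2)\ge\e^{-Cn}$ with a larger $C$.

Lemmas \ref{LR} and \ref{LT}, applied to $-D_i$, now give non-zero functions $u_i$ which vanish outside $\{D_i<0.3\}$ and satisfy $\EE^\beta(u_i)\le Cn^2\LL^\beta(u_i^2)$. They are orthogonal in $L^2(\LL^\beta)$, and also for $\EE^\beta$, because $\GG(u_i)=0$ a.e.\ on $\{u_i=0\}$. The min-max principle yields $\sigma_{J-1}\le Cn^2$. Hence $\sigma_j\le C\log^2(j+1)$ for all $j$.

Taking $\log(j+1)$ close to $1/(2Ct)$ in \eqref{TR} gives $\sum_i\e^{-\sigma_it}\ge\e^{1/(C't)}$ for small $t$. The sum is decreasing in $t$ and exceeds $1$ at $t=1$, so this extends to $t\in(0,1]$.
\end{proof}

\subsection{Entropy flows on $\pac$ over $\R^d$}

Let $M=\R^d$ with Lebesgue measure $\lam$, and let $T:=-\Delta+|x|^2+\alpha$ with $\alpha>0$. Fix $k>d/2$ and $d'>d$. The Gaussian measure $\LL_0=G_{k,\alpha}$ of \cite[Subsection 4.2]{RWW} has covariance $T^{-(k+d')}$ on $H$. The $n$-th eigenvalue of $T$ is of order $n^{1/d}$, so $q_n\asymp n^a$ with $a=(k+d')/d>1$.

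\begin{exa}[{\bf Uniform ergodicity of the entropy flow}]\label{EX}
Let $p\ge0$, and let $\phi\in C(\R^d)$ satisfy $|\phi|\le C(1+|x|^m)$ for some $m\in(0,k]$ with $m<2d$. Then the entropy relative to $\e^{-\phi}\lam$,
$$\beta(\mu):=\lam(h_\mu\log h_\mu)+\mu(\phi),$$
satisfies {\bf (A)}. So all assertions of Theorem \ref{TH} hold for the corresponding flow of \cite[Example 4.9]{RWW}. In particular, its transition density converges to $1$ uniformly and exponentially fast. The condition $m<2d$ is a restriction compared with \cite{RWW} only when $k\ge2d$. It allows quadratic $\phi$ when $d,k\ge2$.
\end{exa}

\begin{proof}
(a) Let $\mathbb X:=\D(T^{m/2})$, with norm $\|f\|_m:=\|T^{m/2}f\|\ge\|f\|$. This norm dominates, up to a constant, both $\|(1+|x|)^mf\|$ and the Sobolev norm of order $m$. By the H\"older and Sobolev inequalities, $\mathbb X$ embeds into $L^{2-\vv}\cap L^{2+\vv}$ for all small $\vv>0$.

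For $0\ne f\in\mathbb X$ and $\theta:=f/\|f\|$, put
$$F(f):=\beta(\Psi(f))=\lam(\theta^2\log\theta^2+\phi\theta^2),\qquad Y(f):=\theta\big(\log\theta^2+\phi-F(f)\big).$$
We have $t^2(\log t^2)^2\le C_\vv(|t|^{2-\vv}+|t|^{2+\vv})$. So $F$ and $Y$ are continuous on $\mathbb X\setminus\{0\}$, with values in $\R$ and $H$ respectively, and
\begin{equation}\label{FY}
|F(f)|+\|Y(f)\|\le C_\vv\|\theta\|_m^{1+\vv}.
\end{equation}
Moreover, $F$ is $C^1$ and $0$-homogeneous on $E_n\setminus\{0\}$, with gradient $2\pi_nY(f)/\|f\|$.

(b) Let $n\ge8$, and let $\eta\in C_b^1(\R)$ vanish on $[0,1]$ and equal $1$ on $[2,\infty)$. The functions
$$\eta\Big(\ff{\|\pi_nf\|}{\delta\|f\|}\Big)F(\pi_nf),\qquad\delta>0,$$
are in $\C$. Since $\|f\|/\|\pi_nf\|\in L^2(\LL_0)$, letting $\delta\downarrow0$ shows that $F\circ\pi_n\in\D(\EE^0)$, with
$$\bD(F\circ\pi_n)(f)=\ff{\|f\|}{\|\pi_nf\|}\,\pi_nY(\pi_nf).$$
By \eqref{FY}, $F\circ\pi_n$ and this derivative are dominated by $C(\|f\|_m/\|\pi_8f\|)^3\in L^2(\LL_0)$. Also $\pi_nf\to f$ in $\mathbb X$ almost surely. Hence $F\in\D(\EE^0)$ and $\bD F=Y$.

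(c) Let $b:=m/d$, so that $b<2$ and $b<a-1$. With $f_j:=\<f,e_j\>$, we have for every $n$
$$\|f\|_m^2\le Cn^b\|f\|^2+C\sum_{j>n}j^bf_j^2.$$
The terms of the last sum are squares of independent centered normal variables. Their variances are at most $Cn^{b-a}$ and add up to at most $Cn^{b+1-a}$. By the exponential Chebyshev inequality, the sum is at most $C'n^{b+1-a}$ outside an event of probability $\e^{-n}$.

Similarly, $\|f\|^2\ge q_n^{-1}\sum_{j\le n}q_jf_j^2\ge n^{1-a}/C'$ outside an event of probability $\e^{-n}$. Hence
$$\LL_0\big(\|\theta\|_m^2>Cn^b\big)\le2\e^{-n},\qquad n\ge1.$$
Choose $\vv$ with $1+\vv<2/b$. Then the right side of \eqref{FY} has all exponential moments, which proves {\bf (A)}.
\end{proof}

\end{document}
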